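\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CI}{\mathcal I}
\newcommand{\CS}{\mathcal S}
\newcommand{\CE}{\mathcal E}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\scal}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}

\title{Optimal Spectral Cusps for Hypoelliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

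\begin{document}
\maketitle

\begin{abstract}
We consider operators $K=\sum_{i=1}^m X_i^TX_i+X_0+f$ on $\R^n$ whose coefficients grow, and whose brackets degenerate, at most polynomially. Eckmann and Hairer proved that $\|u\|_{\delta,\delta}\le C(\|u\|_{0,\eps}+\|(K+iy)u\|)$ for some $\delta>0$. Under a confinement estimate uniform in $y$, they placed the spectrum in a cusp $|\Im\lambda|\le C(1+\Re\lambda)^\nu$ for some $\nu$. We obtain both results with explicit exponents, and we need the confinement estimate only at $y=0$. For every growth order $N\ge1$ the ranges of $\delta$ and $\nu$ are optimal, including their endpoints. We extend the cusp theorem for chains of oscillators to harmonic pinning and to potentials of equal degree. For one quartic oscillator, where a non-trivial cusp was conjectured, we show that the spectrum lies in a cone.
\end{abstract}

\section{Introduction}

In \cite{EH03}, Eckmann and Hairer extended results of H\'erau and Nier \cite{HN04} from the Fokker--Planck operator to H\"ormander operators
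\begin{equation}\label{e:K}
K=\sum_{i=1}^m X_i^TX_i+X_0+f
\end{equation}
with polynomially bounded coefficients. Their main estimate says that for each $\eps>0$ there is a $\delta>0$ with
\[
\|u\|_{\delta,\delta}\le C\bigl(\|u\|_{0,\eps}+\|(K+iy)u\|\bigr),\qquad y\in\R ,
\]
where the two indices count derivatives and powers of $|x|$. Suppose in addition that $K$ is m-accretive and that $\|u\|_{0,\eps}\le C(\|u\|+\|(K+iy)u\|)$ uniformly in $y$. They then conclude that the spectrum lies in a cusp $|\Im\lambda|\le C(1+\Re\lambda)^\nu$. Their proof divides the gain of regularity by a fixed factor at each commutator, so the resulting $1/\delta$ and $\nu$ are exponentially large in the length of the brackets.

In this paper we find the best exponents. Let the $X_i$ grow like $|x|^N$, and $X_0$ and $f$ like $|x|^{2N}$. Suppose that brackets of weight at most $r$ control all directions with a loss $|x|^D$, and that those of weight at most $s$ control $X_0$ with a loss $|x|^E$ (see Section~\ref{s:hyp}). We prove the two results for all
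\begin{equation}\label{e:exp}
\delta<\delta_*=\frac{\eps}{1+D+r\max\{N,\eps/2\}}\;,\qquad
\nu>\nu_*=\frac12+\frac{E+(s-1)N}{\eps}\;,
\end{equation}
and also for $\delta=\delta_*$ when $\eps>2N$. The confinement estimate is assumed only for $y=0$. For $N\ge1$ we give counterexamples for every other value of $\delta$ and $\nu$. In the case of $\nu$, it is the eigenvalues themselves that leave the cusp. Optimality refers here to the class of operators, and a particular operator may do better.

The estimate of \cite{EH03} was taken up by Helffer and Nier \cite{HeN05}, and Colin de Verdi\`ere, Hillairet and Tr\'elat \cite[App.~B]{CHT} made it uniform in parameters, again with an unspecified gain. On compact sets, the optimal gain of $2/r$ derivatives is due to Rothschild and Stein \cite{RS76}. Ter Elst and Robinson \cite{tER} obtained global estimates for sums of squares of bounded, uniformly non-degenerate fields. Precise cusps are known for special operators, such as Ornstein--Uhlenbeck operators \cite{OPP} and Fokker--Planck operators whose potential has bounded derivatives of order two and higher, where one can take $\nu=2$ (see \cite{ABL} and its references). We know of no earlier sharp result for the class \eqref{e:K}.

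We also return to the two models of \cite{EH03}. For the chain of oscillators of \cite{EPR}, with pinning of degree $2k_1$ and coupling of degree $2k_2$, the cusp was obtained there for $1<k_1<k_2$ and expected for $1\le k_1\le k_2$. We prove it in this range, under a non-degeneracy condition in the two borderline cases. For a single quartic oscillator, perturbation theory suggested that the spectrum forms a non-trivial cusp. We show that it does not.

The proofs rest on two tools. The first is a smoothing operator transferred from a free nilpotent group, in the spirit of \cite{Fo75,RS76,HNo85}. We take the step of the group much larger than $r$, so that the errors beat every polynomial loss; a similar device appears in \cite{TW03}. The second is Lemma~\ref{l:harm}, which turns an approximate eigenfunction with frequency $y$ into one with frequency $ky$. It is a quantitative form of the classical cyclicity of the peripheral spectrum of a positive semigroup \cite[C-III]{Na86}.

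\section{Setup and Notations}

\subsection{Notations}

We write $\|\cdot\|$ and $\scal{\cdot,\cdot}$ for the norm and scalar product of $L^2(\R^n)$, $X^T$ for the formal adjoint, $\CS$ for the Schwartz space, and $K_y=K+iy$. With $\scal x=(1+|x|^2)^{1/2}$, we set
\[
\|u\|_{\alpha,\beta}=\|(1-\Delta)^{\alpha/2}\scal x^\beta u\|,\qquad \|u\|_\alpha=\|u\|_{\alpha,0}.
\]
A real smooth function belongs to $\Pol^N$ if it and all its derivatives are $O(\scal x^N)$. A vector field belongs to $\Pol^N$ if its coefficients do. Spectral statements refer to the closure of $K$ from $C_0^\infty$, which we also call $K$.

For a word $I=(i_1,\dots,i_k)$ in the letters $0,\dots,m$, let $X_I=[X_{i_1},[\dots,[X_{i_{k-1}},X_{i_k}]\dots]]$. Its \emph{weight} $|I|$ is its length, with the letter $0$ counted twice. We denote by $\CI_r$ the set of words of weight at most $r$, and by $\CI_r'$ the same set without the one-letter word $(0)$.

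\subsection{Hypotheses}\label{s:hyp}

Let $N,D,E\ge0$ be real numbers and let $r,s\ge2$ be integers. The inequalities below are required for all $x,\xi\in\R^n$.
\begin{itemize}
\item[$(a)$] $X_1,\dots,X_m\in\Pol^N$ and $X_0,f\in\Pol^{2N}$.
\item[$(b_0)$] $|\xi|\le C\scal x^D\sum_{I\in\CI_r}|X_I(x)\cdot\xi|$.
\item[$(b_1)$] $|\xi|\le C\scal x^D\sum_{I\in\CI'_r}|X_I(x)\cdot\xi|$.
\item[$(c)$] $|X_0(x)\cdot\xi|\le C\scal x^E\sum_{I\in\CI'_s}|X_I(x)\cdot\xi|$.
\end{itemize}

\begin{definition}
For $j=0,1$, the class $\CK_j(N,r,D)$ consists of the operators \eqref{e:K} that satisfy $(a)$ and $(b_j)$. The union over all parameters is $\CK_j$.
\end{definition}

\begin{remark}
These unions are the classes of \cite{EH03}. The $X_j$ are allowed there to have terms of order zero in $\Pol^N$, but such terms only change $f$ by an element of $\Pol^{2N}$. Condition $(c)$ is no restriction: every $K\in\CK_1(N,r,D)$ satisfies it with $s=r$ and $E=D+2N$.
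\end{remark}

\section{Localized Bound}

We begin with functions supported in one cube, and keep track of its distance from the origin. Let $B_t(x_0)$ be the open cube with center $x_0$ and side $2t$.

\begin{theorem}\label{t:loc}
Let $K\in\CK_1(N,r,D)$ and $\kappa>2N$. There is a $C$ such that for all $x_0\in\R^n$, $u\in C_0^\infty(B_1(x_0))$ and $y\in\R$, with $R=\scal{x_0}$,
\begin{equation}\label{e:loc1}
R^{-2D/r}\|u\|_{2/r}\le C\bigl(\|K_yu\|+R^\kappa\|u\|\bigr).
\end{equation}
If $(c)$ holds, then for all $\mu\ge R^\kappa$ and $y\ne0$ we also have
\begin{equation}\label{e:loc2}
\|u\|\le\frac C\mu\bigl(\|K_yu\|+R^{2N}\|u\|\bigr)+\frac{CR^E\mu^{s/2}}{|y|}\|u\|.
\end{equation}
For $K\in\CK_0(N,r,D)$, the bound \eqref{e:loc1} holds with $y=0$.
\end{theorem}

\begin{proof}
All constants are independent of $x_0$, $y$ and $\mu$. Take translates $\chi,\chi'$ of fixed cutoff functions, with $\chi=1$ on $B_3(x_0)$, $\chi'=1$ on $B_1(x_0)$, and $\chi'$ supported in $B_2(x_0)$. Put
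\[
Z_0=R^{-2N}\chi X_0,\qquad Z_i=R^{-N}\chi X_i\ \ (1\le i\le m),\qquad Z_{m+j}=(1-\chi')\partial_j\ \ (1\le j\le n),
\]
\[
P=-\sum_{i\ge1}Z_i^2+Z_0+i\eta,\qquad \eta=R^{-2N}y .
\]
These fields and all their derivatives are bounded uniformly in $x_0$. On $B_3(x_0)$ we have $X_I=R^{N|I|}Z_I$, and outside $B_2(x_0)$ we have $Z_{m+j}=\partial_j$. If words may contain the new letters, $(b_1)$ and $(c)$ therefore give, for $w\in\CS$,
\begin{align}
\|\nabla w\|&\le C\Theta\sum_{I\in\CI'_r}\|Z_Iw\|,& \Theta&=R^{D+rN},\label{e:Theta}\\
\|Z_0w\|&\le C\Xi\sum_{I\in\CI'_s}\|Z_Iw\|,& \Xi&=R^{E+(s-2)N}.\label{e:Xi}
\end{align}
Integration by parts in $\Re\scal{Pu,u}$ gives $\sum_{i\ge1}\|Z_iu\|^2\le C\|u\|(\|Pu\|+\|u\|)$. Since $R^{-2N}K_yu-Pu=R^{-2N}fu-\sum_{i=1}^m(\dv Z_i)Z_iu$, it follows that
\begin{equation}\label{e:PK}
\|Pu\|\le C\bigl(R^{-2N}\|K_yu\|+\|u\|\bigr).
\end{equation}
Let $T$ be a Fourier multiplier whose symbol lies in a bounded subset of $S^0_{1,0}$. Then $[Z_i,T]$ and $[Z_i,[Z_i,T]]$ are uniformly bounded on $L^2$, and $[Z_i^2,T]=2[Z_i,T]Z_i+[Z_i,[Z_i,T]]$. Hence
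\begin{equation}\label{e:PT}
\|PTu\|\le C(\|Pu\|+\|u\|).
\end{equation}

The next lemma is proved in Appendix~\ref{a:smooth}. It uses only upper bounds on the $Z_i$, so its constant does not depend on $\Theta$ or $\Xi$.

\begin{lemma}\label{l:smooth}
Let $L\ge2$ be an integer. For $0<h\le1$ and $\eta\in\R$ there is an operator $S:\CS\to\CS$ such that
\begin{align}
\|v-Sv\|&\le Ch^2\|Pv\|+Ch^{L+1}\|v\|_2,\label{e:S1}\\
h^2\|(Z_0+i\eta)Sv\|+\sum_{I\in\CI_L'}h^{|I|}\|Z_ISv\|&\le C\|v\|+Ch^{L+1}\|v\|_1.\label{e:S2}
\end{align}
The constant depends only on $L,m,n$ and on the bounds for the $Z_i$ and their derivatives.
\end{lemma}

Fix $\gamma>0$ with $\gamma(D+rN)\le\kappa-2N$, so that $\Theta^\gamma\le R^{\kappa-2N}$. Fix also $L\ge s+4r+4/\gamma$.

\medskip\noindent\textbf{The gain of derivatives.}
Let $1=\sum_{j\ge0}\Delta_j$ be a Littlewood--Paley decomposition, where for $j\ge1$ the symbol of $\Delta_j$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Let $\lambda=2^j$ and $v=\Delta_ju$. We claim that
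\begin{equation}\label{e:dyad}
(\lambda/\Theta)^{2/r}\|v\|\le C\bigl(\|Pv\|+\Theta^\gamma\|v\|\bigr).
\end{equation}
Define $h$ by $\lambda=A\Theta h^{-r}$, with a constant $A\ge2$ to be chosen. If $h^{-2}\le A^6\Theta^\gamma$, the claim is trivial. Otherwise $j\ge1$, $h\le A^{-3}$ and $\Theta\le h^{-2/\gamma}$, so that $h^{L+1}\lambda^2\le A^2h\le1/A$. Project $v=(v-Sv)+Sv$ onto the frequencies $|\xi|\ge\lambda/2$. By \eqref{e:Theta} and Lemma~\ref{l:smooth},
\[
\|v\|\le\|v-Sv\|+\frac2\lambda\|\nabla Sv\|
\le Ch^2\|Pv\|+C\Bigl(h^{L+1}\lambda^2+\frac{\Theta h^{-r}}\lambda\Bigr)\|v\|
\le Ch^2\|Pv\|+\frac{2C}A\|v\|.
\]
Here $C$ does not depend on $A$, so a large $A$ gives \eqref{e:dyad}.

Now apply \eqref{e:PT} to finite sums $T=\sum\pm\Delta_j$, square, and average over the signs. This gives $\sum_j\|P\Delta_ju\|^2\le C(\|Pu\|+\|u\|)^2$. Summing the squares of \eqref{e:dyad}, we obtain
\begin{equation}\label{e:gain}
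\Theta^{-2/r}\|u\|_{2/r}\le C\bigl(\|Pu\|+\Theta^\gamma\|u\|\bigr).
\end{equation}
Multiplying by $R^{2N}$ and using \eqref{e:PK} proves \eqref{e:loc1}. If $y=0$, then \eqref{e:S2} also bounds $Z_0Sv$, and the same argument works under $(b_0)$.

\medskip\noindent\textbf{The gain in $y$.}
This time let $h^{-2}=R^{-2N}\mu\ge\Theta^\gamma$ and $\lambda=\Theta h^{-2r}$. Put $v=\psi(-i\nabla/\lambda)u$, where $\psi\in C_0^\infty$ equals $1$ on the unit ball. By \eqref{e:gain},
\[
\|u-v\|\le Ch^4\bigl(\|Pu\|+\Theta^\gamma\|u\|\bigr)\le Ch^2(\|Pu\|+\|u\|).
\]
Our choice of $L$ gives $h^{L+1}\lambda^2\le h^2$. By \eqref{e:S1} and \eqref{e:PT}, $\|v-Sv\|$ then obeys the same final bound. By \eqref{e:S2} and \eqref{e:Xi},
\[
|\eta|\,\|Sv\|\le\|(Z_0+i\eta)Sv\|+\|Z_0Sv\|\le C\Xi h^{-s}\|u\|.
\]
Adding the three pieces, we get $\|u\|\le Ch^2(\|Pu\|+\|u\|)+C\Xi h^{-s}|\eta|^{-1}\|u\|$. Since $\Xi h^{-s}/|\eta|=R^E\mu^{s/2}/|y|$, this and \eqref{e:PK} prove \eqref{e:loc2}.
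\end{proof}

\section{Global Estimate}

We now remove the restriction on the support. The exponents $\delta_*$ and $\nu_*$ are those of \eqref{e:exp}.

\begin{theorem}\label{t:glob}
Let $K\in\CK_1(N,r,D)$. For every $\kappa>2N$,
\begin{equation}\label{e:glob1}
\|u\|_{2/r,-2D/r}\le C\bigl(\|u\|_{0,\kappa}+\|K_yu\|\bigr).
\end{equation}
Let $\eps>0$, and suppose that $0<\delta<\delta_*$, or that $\delta=\delta_*$ and $\eps>2N$. Then
\begin{equation}\label{e:glob2}
\|u\|_{\delta,\delta}\le C\bigl(\|u\|_{0,\eps}+\|K_yu\|\bigr).
\end{equation}
Both bounds hold for all $u\in\CS$, with $C$ independent of $y\in\R$. For $K\in\CK_0(N,r,D)$ they hold with $C$ depending on $y$.
\end{theorem}

\begin{proof}
Take a partition of unity $\sum_{j\in\mathbb Z^n}\chi_j=1$ by translates $\chi_j\in C_0^\infty(B_1(j))$. Take also translates $\tilde\chi_j\in C_0^\infty(B_2(j))$ equal to $1$ on $B_1(j)$. Write $u_j=\chi_ju$, $R_j=\scal j$, and $|\cdot|_j$ for the norm of $L^2(B_2(j))$. For $0\le\alpha\le1$,
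\begin{equation}\label{e:patch}
\|u\|_{\alpha,\beta}^2\le C\sum_jR_j^{2\beta}\|u_j\|_\alpha^2 .
\end{equation}
Indeed, the map $(w_j)\mapsto\sum_j\scal x^\beta R_j^{-\beta}\tilde\chi_jw_j$ is bounded from $\ell^2(H^\alpha)$ to $H^\alpha$ for $\alpha=0,1$, and one interpolates.

Integration by parts in $\Re\scal{K_yu,\tilde\chi_j^2u}$ gives $\sum_{i\ge1}\|\tilde\chi_jX_iu\|^2\le C|u|_j(|K_yu|_j+R_j^{2N}|u|_j)$. Expanding $[K,\chi_j]$, we deduce
\begin{equation}\label{e:cut}
\|K_yu_j\|\le C\bigl(|K_yu|_j+R_j^{2N}|u|_j\bigr).
\end{equation}
By Theorem~\ref{t:loc}, $R_j^{-2D/r}\|u_j\|_{2/r}\le C(|K_yu|_j+R_j^\kappa|u|_j)$. Together with \eqref{e:patch}, this proves \eqref{e:glob1}.

The assumption on $\delta$ allows us to choose $\kappa>2N$ with $\kappa\ge\eps$ and $\delta(1+D+r\kappa/2)\le\eps$. Put $\theta=r\delta/2<1$ and $M_j=|K_yu|_j+R_j^\eps|u|_j$. Then $\|u_j\|\le CR_j^{-\eps}M_j$ and $\|u_j\|_{2/r}\le CR_j^{2D/r+\kappa-\eps}M_j$, so
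\[
R_j^\delta\|u_j\|_\delta\le R_j^\delta\|u_j\|_{2/r}^\theta\|u_j\|^{1-\theta}\le CR_j^{\delta(1+D+r\kappa/2)-\eps}M_j\le CM_j .
\]
Now \eqref{e:glob2} follows from \eqref{e:patch}. For $K\in\CK_0$, argue with $y=0$ and use $\|Ku\|\le\|K_yu\|+|y|\,\|u\|$.
\end{proof}

\begin{corollary}\label{c:ball}
Let $K\in\CK_1(N,r,D)$ satisfy $(c)$, and let $\kappa>2N$. For all $R\ge1$, $y\ne0$ and $u$ in the domain of $K$,
\[
\|1_{\{|x|\le R\}}u\|\le CR^{-\kappa}\|K_yu\|+C\Bigl(R^{2N-\kappa}+\frac{R^{E+s\kappa/2}}{|y|}\Bigr)\|u\|.
\]
\end{corollary}

\begin{proof}
By density we may take $u\in C_0^\infty$. The cubes $B_1(j)$ that meet the ball satisfy $R_j\le C_nR$. Apply \eqref{e:loc2} to the corresponding $u_j$ with $\mu=(C_nR)^\kappa$, use \eqref{e:cut}, and sum the squares.
\end{proof}

\subsection{Cusp}

The next theorem is our main spectral result. Its hypothesis \eqref{e:conf} does not involve $y$, and its exponent does not involve $r$ or $D$.

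\begin{theorem}\label{t:cusp}
Let $K\in\CK_1(N,r,D)$ satisfy $(c)$ and be m-accretive. Assume that for some $\eps>0$,
\begin{equation}\label{e:conf}
\|u\|_{0,\eps}\le C(\|u\|+\|Ku\|),\qquad u\in C_0^\infty .
\end{equation}
Then $K$ has compact resolvent. For every
\[
\nu>\nu_*=\frac12+\frac{E+(s-1)N}\eps
\]
there is a $C$ such that the spectrum of $K$ lies in
\begin{equation}\label{e:cusp}
\{\lambda\in\mathbb C:\ \Re\lambda\ge0,\ |\Im\lambda|\le C(1+\Re\lambda)^\nu\}.
\end{equation}
Moreover, $\|(K-z)^{-1}\|\le C|\Im z|^{-1/\nu}$ whenever $|\Im z|>C(1+|\Re z|)^\nu$.
\end{theorem}

\begin{remark}
Testing \eqref{e:conf} on translates of one function shows that $\eps\le2N$. In the proof below, a direct use of Corollary~\ref{c:ball} (the choice $k=1$) would give only $\nu>(E+sN)/\eps$. The improvement to $\nu_*$ reflects a damping that is quadratic in $y$ below a threshold, as in Taylor dispersion \cite{CZG}.
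\end{remark}

\begin{proof}
We will raise the frequency by means of the following lemma.

\begin{lemma}\label{l:harm}
Let $T$ be a positivity preserving contraction on $L^2$, let $\zeta\in\mathbb C$ with $|\zeta|=1$, and let $k\ge1$ be an integer. Write $u\in L^2$ as $u=|u|\omega$ with $|\omega|=1$, and put $u^{[k]}=|u|\omega^k$. Then
\[
\|u^{[k]}-\zeta^kTu^{[k]}\|^2\le2k^2\,\|u\|\,\|u-\zeta Tu\|.
\]
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $\omega$ takes finitely many values $\omega_a$, on sets $E_a$. The numbers $c_{ab}=\scal{T(1_{E_a}|u|),1_{E_b}|u|}$ are non-negative, and their sum is at most $\|u\|^2$. We have
\[
q_k:=\Re\scal{u^{[k]}-\zeta^kTu^{[k]},u^{[k]}}
=\Bigl(\|u\|^2-\sum_{a,b}c_{ab}\Bigr)+\sum_{a,b}c_{ab}\bigl(1-\Re[(\zeta\omega_a\bar\omega_b)^k]\bigr).
\]
Since $1-\cos k\phi\le k^2(1-\cos\phi)$, we get $q_k\le k^2q_1\le k^2\|u\|\,\|u-\zeta Tu\|$. Finally, $\|u^{[k]}-\zeta^kTu^{[k]}\|^2\le2q_k$ because $T$ is a contraction.
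\end{proof}

\noindent\textbf{Positivity.}
For real $u\in C_0^\infty$, the positive part $u^+$ is a compactly supported element of $H^1$, and
\[
\scal{Ku,u^+}=\sum_{i\ge1}\|X_iu^+\|^2+\scal{(f-\tfrac12\dv X_0)u^+,u^+}.
\]
The right side is the limit of $\scal{Kw,w}$ along mollifications $w$ of $u^+$, so it is non-negative. The inequality $\scal{Ku,u^+}\ge0$ extends to all real $u$ in the domain. Thus $(K+\mu)u\le0$ with $\mu>0$ forces $u^+=0$. It follows that $(K+\mu)^{-1}$, and hence $e^{-tK}$, preserves positivity.

Writing the resolvent as a Laplace transform, we get the usual domination $|(K_y+1)^{-1}g|\le(K+1)^{-1}|g|$. By \eqref{e:conf}, $\scal x^\eps(K+1)^{-1}$ is bounded. Therefore
\begin{equation}\label{e:confy}
\|u\|_{0,\eps}\le C(\|u\|+\|K_yu\|)
\end{equation}
on the domain of $K$, uniformly in $y$. By \eqref{e:glob2}, the graph norm controls some $\|u\|_{\delta,\delta}$ with $\delta>0$, so the resolvent is compact.

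\medskip\noindent\textbf{Passing to a harmonic.}
Define $\kappa>2N$ by $\eps\nu=\eps/2+E+(s-1)\kappa/2$. Let $y\neq0$, and let $u$ be in the domain with $\|u\|=1$. For a constant $A\ge1$ to be chosen, put
\[
M=1+\|K_yu\|,\qquad R=(AM)^{1/\eps},\qquad \tau=R^{-\kappa},\qquad k=\lfloor R^{(\kappa-\eps)/2}\rfloor .
\]
We have $k\ge1$ because $\eps\le2N<\kappa$. For $0\le t\le\tau$ we have $\|u-e^{-tK_y}u\|\le\tau M$. Lemma~\ref{l:harm}, with $T=e^{-tK}$ and $\zeta=e^{-ity}$, then gives
\[
\|u^{[k]}-e^{-tK_{ky}}u^{[k]}\|^2\le2k^2\tau M\le2/A .
\]
The average $v=\tau^{-1}\int_0^\tau e^{-tK_{ky}}u^{[k]}\,dt$ lies in the domain of $K$, and $\tau K_{ky}v=u^{[k]}-e^{-\tau K_{ky}}u^{[k]}$. Hence
\[
\|v\|\le1,\qquad\|v-u^{[k]}\|\le\sqrt{2/A},\qquad R^{-\kappa}\|K_{ky}v\|\le\sqrt{2/A}.
\]
Since $|u^{[k]}|=|u|$, \eqref{e:confy} gives $\|1_{\{|x|>R\}}u^{[k]}\|\le CMR^{-\eps}=C/A$. Inside the ball we apply Corollary~\ref{c:ball} to $v$, with $ky$ in place of $y$. The result is
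\[
1=\|u^{[k]}\|\le CA^{-1/2}+CA^{-(\kappa-2N)/\eps}+\frac{CR^{E+s\kappa/2}}{k|y|},
\]
with $C$ independent of $A$. Fix $A$ so that the first two terms add up to at most $1/2$. As $k\ge\frac12R^{(\kappa-\eps)/2}$, we find $|y|\le CR^{\eps\nu}=C(AM)^\nu$. By homogeneity,
\[
|y|^{1/\nu}\|u\|\le C_1(\|u\|+\|K_yu\|)
\]
for all $u$ in the domain.

Take $y=-\Im z$. If $|y|^{1/\nu}\ge2C_1(1+|\Re z|)$, we obtain $|y|^{1/\nu}\|u\|\le2C_1\|(K-z)u\|$. The spectrum consists of eigenvalues with non-negative real part, so both remaining assertions follow.
\end{proof}

\section{Examples}

We first show that the exponents cannot be improved, and then treat the two models of \cite{EH03}. In each case, m-accretivity follows from a standard cutoff argument (compare \cite{EH00,HeN05}).

\begin{lemma}\label{l:acc}
Let $K\in\CK_0$ be accretive on $C_0^\infty$. Suppose that there is a smooth $\Phi\ge1$, tending to infinity, with $|X_j\Phi|\le C\Phi$ for $j=0,\dots,m$. Then $K$ is m-accretive.
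\end{lemma}

\begin{proof}
Let $u\in L^2$ be orthogonal to the range of $K+1$. Then $(K^T+1)u=0$, so $u$ is smooth by H\"ormander's theorem \cite{Ho67}. Let $\chi=\chi_0(\Phi/R)$, with $\chi_0\in C_0^\infty(\R)$ real and equal to $1$ near $0$. Then
\[
\|\chi u\|^2\le\Re\scal{(K^T+1)\chi u,\chi u}=\sum_{i\ge1}\|(X_i\chi)u\|^2-\scal{(X_0\chi)u,\chi u}.
\]
As $R\to\infty$, the $X_j\chi$ stay bounded and tend to $0$ pointwise. Hence $u=0$.
\end{proof}

\subsection{Optimality of the exponents}

\begin{theorem}\label{t:opt}
Let $N\ge1$.
\begin{itemize}
\item[(i)] For all $r$, $D$ and $\eps>0$, there is a $K\in\CK_1(N,r,D)$ for which \eqref{e:glob2} fails at $y=0$ for every $\delta>0$ not covered by Theorem~\ref{t:glob}.
\item[(ii)] For all $s$, $E$ and $0<\eps\le2N$, there is a $K$ that satisfies the hypotheses of Theorem~\ref{t:cusp}, for some $r$ and $D$, and has eigenvalues $\lambda_j$ with $|\Im\lambda_j|/(1+\Re\lambda_j)^{\nu_*}\to\infty$.
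\end{itemize}
\end{theorem}

The endpoints are excluded by fields that oscillate at a logarithmic rate. This is reminiscent of the rapidly varying magnetic fields in \cite{Iw86}.

\begin{proof}
For $\zeta\in\R^2$ let $\Omega_\zeta=\zeta_1\partial_{\zeta_2}-\zeta_2\partial_{\zeta_1}$. Fix $0\ne\psi\in C_0^\infty(-1,1)$. In part (i) we work with $x=(\zeta,z)\in\R^2\times\R$ and $X_0=0$. The test functions have the form $u=w(\zeta)\psi(z)e^{ikz}$ and are supported where $|x|\asymp R$. For large $k$, at least half of the Fourier mass of $\scal x^\delta u$ lies in $|\xi|\ge k/2$. Hence
\begin{equation}\label{e:low}
\|u\|_{\delta,\delta}\ge c(kR)^\delta\|u\|,\qquad \|u\|_{0,\eps}\le CR^\eps\|u\|.
\end{equation}

\noindent\textbf{Part (i), the case $\eps>2N$.}
Take $X_1=\partial_{\zeta_1}$, $X_2=\partial_{\zeta_2}$, $X_3=\scal{\zeta_2}^{-D}(\sin\zeta_1)^{r-1}\partial_z$ and $f=0$. The brackets $(\ad X_1)^jX_3$ with $j\le r-1$ give $(b_1)$. Let $w=\psi(R^{\eps/2}\zeta_1)\psi(\zeta_2-R)$ and $k=R^{D+r\eps/2}$. Then $\|Ku\|\le CR^\eps\|u\|$ and $kR=R^{\eps/\delta_*}$. By \eqref{e:low}, the estimate fails for $\delta>\delta_*$.

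\medskip\noindent\textbf{Part (i), the case $\eps\le2N$.}
Choose a smooth radial function $\rho(\zeta)\ge1$, comparable to $\scal\zeta$, whose derivatives of positive order are bounded. We require $\rho=R$ on $\bigl||\zeta|-R\bigr|\le1$ for each $R=4^j$, $j\ge1$. Put $\ell=1+\log\rho$, $a=\rho^{-D-(r-1)N}\ell^{1-r}$, and define real fields by
\begin{equation}\label{e:fields}
X_1=\rho^{N-1}\Omega_\zeta,\qquad X_2+iX_3=ae^{i\ell\zeta_1}\partial_z,\qquad X_4+iX_5=ae^{i\ell\zeta_2}\partial_z .
\end{equation}
Add $X_6=\partial_{\zeta_1}$, $X_7=\partial_{\zeta_2}$ and $f=-2\rho^{2N}$. Each derivative of $e^{i\ell\zeta_j}$ costs only a factor $\ell$, so $(a)$ holds.

For $|\zeta|\ge1$ we have $\Omega_\zeta^{r-1}e^{i\ell\zeta_1}=\bigl((-i\ell\zeta_2)^{r-1}+O((\ell|\zeta|)^{r-2})\bigr)e^{i\ell\zeta_1}$, and similarly for $e^{i\ell\zeta_2}$. Since $|\zeta|\asymp\rho$, for large $|\zeta|$ this gives
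\begin{equation}\label{e:rot}
|X_1^{r-1}(ae^{i\ell\zeta_1})|+|X_1^{r-1}(ae^{i\ell\zeta_2})|\ge c\rho^{-D}.
\end{equation}
For bounded $\zeta$, the fields $X_2,X_3$ control $\partial_z$. So $(b_1)$ holds.

The operator is $K=-X_1^2-\Delta_\zeta-2a^2\partial_z^2-2\rho^{2N}$. Take $R=4^j$, $w=\psi(|\zeta|-R)$ and $k=R^{D+rN}(1+\log R)^{r-1}$. Then $X_1u=0$, and on the support of $u$ we have $a^2k^2=\rho^{2N}$ and $a^2k\le1$. Therefore $\|Ku\|\le C\|u\|$. Since $(kR)^{\delta_*}/R^\eps\to\infty$, the estimate fails for $\delta\ge\delta_*$.

\medskip\noindent\textbf{Part (ii).}
Now let $x=(\zeta,z)\in\R^2\times\R^2$, $\rho=\scal x$, $\ell=1+\log\rho$ and $a=\rho^{-E-(s-1)N}\ell^{1-s}$. Define $X_1,\dots,X_5$ by \eqref{e:fields}, with $\Omega_z$ in place of $\partial_z$. Add
\[
X_6=\chi(|z|)\Omega_z,\qquad X_{6+j}=a\,\partial_{x_j}\ \ (1\le j\le4),\qquad X_0=\Omega_z,\qquad f=\rho^\eps,
\]
where $\chi$ is smooth, vanishes on $[0,3]$ and equals $1$ on $[4,\infty)$. Condition $(a)$ holds because $N\ge1$ and $\eps\le2N$. The fields $X_7,\dots,X_{10}$ give $(b_1)$ with $D=E+sN$. Condition $(c)$ follows from $X_6$ where $|z|\ge4$, from $X_2,X_3$ on bounded sets, and elsewhere from \eqref{e:rot} with $(s,E)$ in place of $(r,D)$.

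The fields $X_0,\dots,X_6$ annihilate $\rho$, and the others are bounded. So Lemma~\ref{l:acc} applies both to $K$ and to the symmetric operator $H=K-X_0$. With $\omega=\rho^{\eps/2}$ we have
\[
\Re\scal{Ku,\omega^2u}=\scal{H\omega u,\omega u}-\bigl\|a|\nabla\omega|u\bigr\|^2\ge\|\omega^2u\|^2-C\|\omega^2u\|\,\|u\|.
\]
This proves \eqref{e:conf} for $K$, and in the same way for $H$. In particular, $H$ is a positive self-adjoint operator with compact resolvent.

The operator $H$ commutes with rotations of $z$. On the subspace $\mathcal H_k$ where $\Omega_z=ik$, we have $K=H+ik$. For large $R$ take
\[
k=\lfloor R^{\eps\nu_*}(\log R)^{s-1}\rfloor,\qquad u=\psi(|\zeta|-R)\,\psi(|z|-2)\,e^{ik\arg z}\in\mathcal H_k .
\]
Then $X_1u=X_6u=0$, and $ak\le CR^{\eps/2}$ on the support of $u$. Hence $\scal{Hu,u}\le CR^\eps\|u\|^2$, and $H$ has an eigenvalue $\mu\in[0,CR^\eps]$ on $\mathcal H_k$. The eigenvalue $\mu+ik$ of $K$ satisfies $k/(1+\mu)^{\nu_*}\ge c(\log R)^{s-1}$.
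\end{proof}

\subsection{The quartic oscillator in a heat bath}

For $\alpha,g>0$, consider
\[
\CL=\tfrac12(-\partial_p^2+p^2-1)+\alpha(q\partial_p-p\partial_q)+gq^3\partial_p
\]
on $L^2(\R^2)$. It belongs to $\CK_1$, and it is m-accretive by Lemma~\ref{l:acc} with $\Phi=1+\alpha(p^2+q^2)/2+gq^4/4$. A first-order computation in $g$ led to the conjecture \cite[Sect.~5.1]{EH03} that its spectrum forms a non-trivial cusp. The next theorem disproves this.

\begin{theorem}\label{t:cone}
For all $\alpha,g>0$, the spectrum of $\CL$ lies in a cone $|\Im\lambda|\le C(1+\Re\lambda)$.
\end{theorem}

We use complex dilation \cite{AC71}, which Wang \cite{Wa26} has applied to Fokker--Planck operators with decaying forces. Here $q$ and $p$ are dilated at different rates. We first need a maximal estimate that is uniform in $y$. Estimates of this kind are known for $y=0$ \cite{HeN05,Li12}, and we follow the multiplier method of \cite{HN04}.

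\begin{proof}
\textbf{A maximal estimate.}
Let $F=\alpha q+gq^3$, $B_1=-i\partial_p$ and $B_2=p$. Then $\CL=O-\frac12+X$, with $O=\frac12(B_1^2+B_2^2)$ and $X=iFB_1-\alpha\partial_qB_2$.

Put $w(q,\xi)=(1+F^2+\alpha^2\xi^2)^{1/6}$. Let $\Psi^k$ denote the Weyl operators in the variable $q$ whose symbols satisfy $|\partial_q^i\partial_\xi^j\sigma|\le C_{ij}w^{k-i-3j}$. This is the calculus of the metric $w^{-2}dq^2+w^{-6}d\xi^2$ \cite[Ch.~18]{Ho85}. Symbols multiply modulo four orders, so that $[\Psi^k,\Psi^l]\subset\Psi^{k+l-4}$. Let $\Gamma$ have symbol $w$. The associated Sobolev norms \cite{BC94} are equivalent to $\|u\|_{(k)}=\|\Gamma^ku\|+\|u\|$ for $k=1,2$. For $u\in\CS$, set
\[
a=\|u\|_{(2)},\qquad b=\|Ou\|,\qquad d=\sum_j\|B_ju\|_{(1)},\qquad M=\|(\CL+iy)u\|+\|u\|.
\]
Note that $\sum_j\|B_ju\|^2\le CM\|u\|$, and that $F$ and $\partial_q$ belong to $\Psi^3$.

Take the real part of the scalar product of $(\CL+iy)u$ with $\Gamma^2u$, and then with $Ou$. We have $[\Gamma^2,X]\in\sum_j\Psi^1B_j$ and $[O,X]\in\sum_j\Psi^3B_j$. This gives $d^2\le C(Ma+d\|u\|)$ and $b^2\le C(Mb+ad)$, that is,
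\begin{equation}\label{e:db}
d\le C\sqrt{Ma},\qquad b\le C(M+\sqrt{ad}).
\end{equation}
Next let $Q=Q_1B_2+Q_2B_1$, where $Q_1,Q_2\in\Psi^1$ have the symbols $Fw^{-2}$ and $\alpha\xi w^{-2}$. Then $Q$ is symmetric and $\|Qu\|\le Cd$. Since $[B_1,B_2]=-i$,
\[
[X,Q]-\Gamma^4\in\Psi^0+\sum_{j,k}\Psi^0B_jB_k .
\]
Also $|\scal{[X,Q]u,u}|\le2\|(X+iy)u\|\,\|Qu\|$. Hence $a^2\le C(M+b)d+CM^2$. Inserting the bound for $b$ and using Young's inequality, we get $a\le C(M+d)$. With \eqref{e:db}, this yields $a+b+d\le CM$. In particular, $\CL$ has compact resolvent, and
\begin{equation}\label{e:max}
\|\partial_p^2u\|+\|p^2u\|+\|q\partial_pu\|\le C\bigl(\|(\CL+iy)u\|+\|u\|\bigr),\qquad y\in\R .
\end{equation}

\noindent\textbf{Dilation.}
For real $\theta$, conjugation by the unitary map $u\mapsto e^{3\theta/2}u(e^\theta q,e^{2\theta}p)$ turns $\CL$ into $e^\theta(\CL+V_\theta)$, where
\[
V_\theta=\tfrac12\bigl((1-e^{-5\theta})\partial_p^2+(e^{3\theta}-1)p^2+1-e^{-\theta}\bigr)+\alpha(e^{-2\theta}-1)\,q\partial_p .
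\]
The terms $p\partial_q$ and $q^3\partial_p$ are absent from $V_\theta$ because both are multiplied by exactly $e^\theta$.

By accretivity, $\|(\CL-i\Im z)u\|+\|u\|\le3\|(\CL-z)u\|$ if $\Re z\le-1$. So \eqref{e:max} provides $\theta_0\in(0,1)$ such that $\|V_\theta(\CL-z)^{-1}\|\le\frac12$ for all these $z$ and all complex $|\theta|<2\theta_0$. Thus $\CL+V_\theta$, on the domain of $\CL$, has no spectrum in $\Re z\le-1$. Moreover, $(\CL+V_\theta+1)^{-1}$ is compact and holomorphic in $\theta$.

Let $\lambda$ be an eigenvalue of $\CL$. Then $1-(1+e^{-\theta}\lambda)(\CL+V_\theta+1)^{-1}$ fails to be invertible for every real $\theta$ in the disc. By the analytic Fredholm theorem, it fails to be invertible throughout the disc. Taking $\theta=\pm i\theta_0$, we get $\Re(e^{\mp i\theta_0}\lambda)>-1$, which means $|\Im\lambda|\sin\theta_0<1+\Re\lambda\cos\theta_0$.
\end{proof}

\subsection{A chain between two heat baths}

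The model of \cite{EPR} has oscillators $(q_j,p_j)\in\R^2$ for $j=0,\dots,J$, where $J\ge1$. The ends $b\in\{0,J\}$ are coupled to bath variables $r_b$, with temperatures $T_b>0$ and constants $\lambda_b,\gamma_b>0$. In the variables $\sigma_b=r_b/\lambda_b-\lambda_bq_b$, the generator is $Y+\sum_b\gamma_b(T_b\partial_{\sigma_b}^2-\sigma_b\partial_{\sigma_b})$, where
\begin{align*}
Y&=p\cdot\nabla_q-\nabla W\cdot\nabla_p+\sum_b\lambda_b(\sigma_b\partial_{p_b}-p_b\partial_{\sigma_b}),\\
W(q)&=\sum_{j=0}^JV_1(q_j)+\sum_{j=0}^{J-1}V_2(q_{j+1}-q_j)-\frac12\sum_b\lambda_b^2q_b^2 .
\end{align*}
The field $Y$ is divergence free and annihilates the energy $G=\frac12|p|^2+\frac12|\sigma|^2+W+C_0$. Let $0<\beta<2/\max_bT_b$. On $L^2(e^{-\beta G})$, minus the generator is unitarily equivalent to $K-\frac12(\gamma_0+\gamma_J)$, where
\begin{equation}\label{e:chain}
K=-Y+\sum_b\gamma_b\Bigl(-T_b\partial_{\sigma_b}^2+(1-\beta T_b)\bigl(\sigma_b\partial_{\sigma_b}+\tfrac12\bigr)+\tfrac\beta4(2-\beta T_b)\sigma_b^2\Bigr).
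\end{equation}

\begin{assumption}\label{as1}
There are real numbers $1\le k_1\le k_2$ such that, for $i=1,2$, one has $V_i^{(l)}\in\Pol^{2k_i-l}$ for $l=0,1,2$, and $xV_i'(x)\ge c|x|^{2k_i}-C$. Moreover, $V_2''\ge c>0$.
\end{assumption}

\begin{assumption}\label{as2}
If $k_1=k_2$, then $V_2''(x)\ge c\scal x^{2k_2-2}$. If $k_1=1$, then $\liminf_{|x|\to\infty}V_1'(x)/x>\max_b\lambda_b^2$.
\end{assumption}

\begin{remark}
For $1<k_1<k_2$, Assumption~\ref{as2} is empty and we are in the setting of \cite{EH03}. Its first part is automatic for polynomial $V_2$, and its second part makes $W$ confining. In the borderline cases, compactness was known for the resolvent when the potentials are asymptotically quadratic \cite{EPR}, and for the semigroup on weighted spaces when they are asymptotically homogeneous \cite{RT02}. For $k_1>k_2$, the resolvent of a closely related chain can fail to be compact \cite{HM09}.
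\end{remark}

\begin{theorem}\label{t:chain}
Under Assumptions~\ref{as1} and~\ref{as2}, the operator \eqref{e:chain} has compact resolvent, and its spectrum lies in a cusp \eqref{e:cusp} for some $\nu$.
\end{theorem}

\begin{proof}
For large $C_0$ we have $G\ge1$ and
\begin{equation}\label{e:G}
\begin{gathered}
G\asymp1+|p|^2+|\sigma|^2+\sum_j|q_j|^{2k_1}+\sum_j|q_{j+1}-q_j|^{2k_2},\\
q\cdot\nabla W\ge cG-C(1+|p|^2+|\sigma|^2).
\end{gathered}
\end{equation}
The successive brackets of $\partial_{\sigma_0}$ with the drift are triangular with respect to $\partial_{p_0},\partial_{q_0},\dots,\partial_{p_J},\partial_{q_J}$, modulo the $\partial_{\sigma_b}$. Their coefficients are polynomially bounded, and the diagonal ones are bounded away from zero because $V_2''\ge c$. So $K\in\CK_1$, as in \cite{EH03}. Lemma~\ref{l:acc} applies with $\Phi=G$. By Theorem~\ref{t:cusp}, it remains to prove \eqref{e:conf}. As in \cite{EH00}, we propagate control from a bath along the chain.

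\medskip\noindent\textbf{Small functions.}
For $u\in C_0^\infty$ let $\CE(u)=\|u\|(\|u\|+\|Ku\|)$. From $\Re\scal{Ku,u}$ we get $\|\nabla_\sigma u\|^2+\||\sigma|u\|^2\le C\CE(u)$. If $\psi$ is real and smooth, with $\psi$ and $\nabla_\sigma\psi$ bounded, then $\Re\scal{Ku,\psi u}$ gives
\begin{equation}\label{e:Ypsi}
\Bigl|\int(Y\psi)|u|^2\Bigr|\le C\CE(u).
\end{equation}
Call a bounded function $F$ \emph{small} if $\int G^a|F||u|^2\le C\CE(u)$ for some $a>0$ and all $u$. The small functions form an ideal among the bounded functions, and we write $\equiv$ for equality modulo this ideal. By H\"older's inequality, $|F|^\theta$ is small whenever $F$ is small and $\theta>0$. Every bounded $F$ with $|F|\le C(1+|\sigma|)G^{-a}$, $a>0$, is small. Since $G\ge c\scal x^2$, the bound \eqref{e:conf} follows once we know that the constant $1$ is small.

We use the following rule. \emph{Let $\phi$ be real, smooth and small, with $|\nabla_\sigma\phi|\le CG^{-a_0}$ for some $a_0>0$. Suppose that, for some $e\ge0$, the function $G^{-e}Y\phi$ is bounded and at least $F-F_1$, where $F\ge0$ and $F_1$ is small. Then $F$ is small.} To prove it, take $\psi=G^{-e}\tanh(G^a\phi)$. For small $a>0$, both $\psi$ and $\nabla_\sigma\psi$ are bounded, and
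\[
Y\psi=G^a\bigl(1-\tanh^2(G^a\phi)\bigr)G^{-e}Y\phi\ge G^aF-G^a|F_1|-CG^{2a}|\phi|.
\]
The rule now follows from \eqref{e:Ypsi}.

\medskip\noindent\textbf{The momenta.}
Put $\varrho=G^{1/(2k_2)}$ and $\tilde Y=\varrho G^{-1/2}Y$, which corresponds to $e=\frac12-\frac1{2k_2}\ge0$. Define
\[
P_j=p_j/\sqrt G,\qquad d_j=(q_{j+1}-q_j)/\varrho,\qquad H_j=\varrho\,\partial_{q_j}W/G .
\]
These functions are bounded, and their $\sigma$-derivatives are $O(G^{-1/2})$. Their images under $\tilde Y$ are also bounded, and
\[
\tilde Yd_j=P_{j+1}-P_j,\qquad \tilde YP_j\equiv-H_j,\qquad \tilde YH_j=\frac{\varrho^2}G\sum_{|i-j|\le1}(\partial_{q_i}\partial_{q_j}W)P_i .
\]
The function $\phi=-P_0\tanh(\sigma_0/\varrho)$ is small, $|\nabla_\sigma\phi|\le C/\varrho$, and $\tilde Y\phi\equiv\lambda_0P_0^2$. By the rule, $P_0$ is small.

Suppose that $P_0,\dots,P_j$ are small, with $j<J$. For $i\le j$ we have $\tilde Y(-P_iH_i)\equiv H_i^2$, so $H_0,\dots,H_j$ are small. We claim that $d_jP_{j+1}$ is small. If $k_1<k_2$, the pinning forces contribute only a negative power of $G$, so
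\[
H_0+\dots+H_j\equiv-\varrho^{1-2k_2}V_2'(q_{j+1}-q_j).
\]
Since $|V_2'(x)|\ge c|x|^{2k_2-1}-C$, the function $d_j$ itself is small. If $k_1=k_2$, then
\[
\tilde Y(-H_jP_{j+1})\equiv\varrho^{2-2k_2}V_2''(q_{j+1}-q_j)P_{j+1}^2\ge c|d_jP_{j+1}|^{2k_2},
\]
and the rule proves the claim. In both cases $d_jP_{j+1}^3$ is small and $\tilde Y(d_jP_{j+1}^3)\equiv P_{j+1}^4$. Hence $P_{j+1}$ is small. By induction, so are all the $P_j$.

\medskip\noindent\textbf{The positions.}
The function $\phi=-G^{-1/2-1/(2k_1)}\,p\cdot q$ is now small. With $e=\frac12-\frac1{2k_1}\ge0$,
\[
G^{-e}Y\phi=G^{-1}\Bigl(q\cdot\nabla W-|p|^2-\sum_b\lambda_b\sigma_bq_b\Bigr).
\]
This function is bounded, and by \eqref{e:G} it is at least a positive constant minus a small function. So $1$ is small.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{l:smooth}}\label{a:smooth}

Let $\mathfrak g$ be the free Lie algebra on $e_0,\dots,e_{m+n}$ modulo all brackets of weight greater than $L$. Here $e_0$ has weight $2$ and the other generators have weight $1$. With the Campbell--Hausdorff product, $\mathfrak g$ is a homogeneous nilpotent group of homogeneous dimension $Q>2$. For $a\in\mathfrak g$, let $a^{\rm l}$ and $a^{\rm r}$ be the corresponding left and right invariant vector fields. They are divergence free for Lebesgue measure.

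Define a linear map $\pi$ on $\mathfrak g$ by $\pi(e_I)=h^{|I|}Z_I$ for $|I|\le L$. It is well defined, being the restriction to weights at most $L$ of a homomorphism from the free Lie algebra. Let $g_0$ be the coefficient of $e_0$ in $g\in\mathfrak g$; it vanishes on commutators. Put
\[
\tilde\pi(g)=\pi(g)+ih^2\eta g_0,\qquad U(g)=e^{ih^2\eta g_0}e^{\pi(g)},
\]
where $e^{\pi(g)}$ is composition with the time-one flow of $\pi(g)$. The operators $U(g)$ preserve $\CS$. For $g$ in a compact set, they are bounded on $L^2$ and on $H^1$, uniformly in $h$ and $\eta$.

\medskip\noindent\textbf{$U$ is almost a representation.}
We write $\mathcal R$ for any $g$-dependent vector field on $\R^n$, independent of $\eta$, whose coefficients and all their derivatives in $(g,x)$ are $O(h^{L+1})$, uniformly in $x$ and locally uniformly in $g$. By construction, $[\pi(g),\pi(b)]-\pi([g,b])=\mathcal R$. Conjugation by $e^{t\pi(g)}$, $|t|\le1$, preserves this class. Integrating the $\tau$-derivative of $e^{\tau\pi(g)}\pi(e^{(t-\tau)\ad g}b)e^{-\tau\pi(g)}$ from $0$ to $t$, we therefore get
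\begin{equation}\label{e:Ad}
e^{t\pi(g)}\tilde\pi(b)e^{-t\pi(g)}=\tilde\pi(e^{t\ad g}b)+\mathcal R,\qquad|t|\le1 .
\end{equation}
By Duhamel's formula, the derivative of $U$ at $g$ in the direction $b$ is
\[
U(g)\int_0^1e^{-t\pi(g)}\tilde\pi(b)e^{t\pi(g)}\,dt=\Bigl(\int_0^1e^{t\pi(g)}\tilde\pi(b)e^{-t\pi(g)}\,dt\Bigr)U(g).
\]
The value of $a^{\rm l}$ at $g$ is the solution $b$ of $\int_0^1e^{-t\ad g}b\,dt=a$, which is polynomial in $g$. For $a^{\rm r}$, the sign of $t$ is reversed. So \eqref{e:Ad} gives
\begin{equation}\label{e:rep}
a^{\rm l}U=U\,(\tilde\pi(a)+\mathcal R),\qquad a^{\rm r}U=(\tilde\pi(a)+\mathcal R)\,U .
\end{equation}
Let $\mathcal P=-\sum_{i\ge1}(e_i^{\rm l})^2+e_0^{\rm l}$. We apply the first identity twice for each $i\ge1$, where $\tilde\pi(e_i)=hZ_i$ does not contain $\eta$, and once for $i=0$. This yields
\begin{equation}\label{e:PU}
\|\mathcal PU(g)v-h^2U(g)Pv\|\le Ch^{L+1}\|v\|_2,
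\end{equation}
locally uniformly in $g$.

\medskip\noindent\textbf{Construction of $S$.}
We use a theorem of Folland \cite[Thm.~2.1]{Fo75}. If a left invariant differential operator is homogeneous of degree $\alpha\in(0,Q)$, and both it and its transpose are hypoelliptic, then it has a fundamental solution that is smooth away from $0$ and homogeneous of degree $\alpha-Q$. In particular, this solution is locally integrable.

By \cite{Ho67}, the theorem applies to $\mathcal P^T$, with $\alpha=2$. Multiply the fundamental solution by a cutoff equal to $1$ near $0$. We obtain a compactly supported $k\in L^1(\mathfrak g)$ and a $\varphi\in C_0^\infty(\mathfrak g)$ with $\mathcal P^Tk=\delta_0-\varphi$. Both depend only on $\mathfrak g$. Define
\[
Sv=\int\varphi(g)\,U(g)v\,dg .
\]
Testing the equation for $k$ against the smooth function $g\mapsto(U(g)v)(x)$ gives
\[
v-Sv=\int k(g)\,\mathcal PU(g)v\,dg .
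\]
So \eqref{e:S1} follows from \eqref{e:PU} and Minkowski's inequality. The second identity in \eqref{e:rep} and an integration by parts give
\[
\tilde\pi(e_I)Sv=-\int(e_I^{\rm r}\varphi)(g)\,U(g)v\,dg-\int\varphi(g)\,\mathcal R\,U(g)v\,dg .
\]
The two terms have norms at most $C\|v\|$ and $Ch^{L+1}\|v\|_1$. Since $\tilde\pi(e_0)=h^2(Z_0+i\eta)$ and $\tilde\pi(e_I)=h^{|I|}Z_I$ for $I\in\CI_L'$, this proves \eqref{e:S2}.\qed

\begin{thebibliography}{HNo85}
\small
\bibitem[ABL]{ABL} P.~Alphonse, J.-M.~Bouclet and M.~L\'eautaud, Short-time parametrix for the Fokker--Planck semigroup and applications, arXiv:2607.13814.
\bibitem[AC71]{AC71} J.~Aguilar and J.-M.~Combes, A class of analytic perturbations for one-body Schr\"odinger Hamiltonians, \emph{Comm. Math. Phys.} 22 (1971).
\bibitem[BC94]{BC94} J.-M.~Bony and J.-Y.~Chemin, Espaces fonctionnels associ\'es au calcul de Weyl--H\"ormander, \emph{Bull. Soc. Math. France} 122 (1994).
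\bibitem[CHT]{CHT} Y.~Colin de Verdi\`ere, L.~Hillairet and E.~Tr\'elat, Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results, arXiv:2004.06461.
\bibitem[CZG]{CZG} M.~Coti Zelati and T.~Gallay, Enhanced dissipation and Taylor dispersion in higher-dimensional parallel shear flows, arXiv:2108.11192.
\bibitem[EH00]{EH00} J.-P.~Eckmann and M.~Hairer, Non-equilibrium statistical mechanics of strongly anharmonic chains of oscillators, \emph{Comm. Math. Phys.} 212 (2000).
\bibitem[EH03]{EH03} J.-P.~Eckmann and M.~Hairer, Spectral properties of hypoelliptic operators, \emph{Comm. Math. Phys.} 235 (2003), arXiv:math-ph/0207046.
\bibitem[EPR]{EPR} J.-P.~Eckmann, C.-A.~Pillet and L.~Rey-Bellet, Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures, \emph{Comm. Math. Phys.} 201 (1999).
\bibitem[tER]{tER} A.~F.~M.~ter Elst and D.~W.~Robinson, Uniform subellipticity, arXiv:math/0612680.
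\bibitem[Fo75]{Fo75} G.~B.~Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, \emph{Ark. Mat.} 13 (1975).
\bibitem[HM09]{HM09} M.~Hairer and J.~C.~Mattingly, Slow energy dissipation in anharmonic oscillator chains, \emph{Comm. Pure Appl. Math.} 62 (2009).
\bibitem[HeN05]{HeN05} B.~Helffer and F.~Nier, \emph{Hypoelliptic Estimates and Spectral Theory for Fokker--Planck Operators and Witten Laplacians}, Lecture Notes in Math. 1862, Springer, 2005.
\bibitem[HNo85]{HNo85} B.~Helffer and J.~Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs}, Birkh\"auser, 1985.
\bibitem[HN04]{HN04} F.~H\'erau and F.~Nier, Isotropic hypoellipticity and trend to equilibrium for the Fokker--Planck equation with a high-degree potential, \emph{Arch. Ration. Mech. Anal.} 171 (2004).
\bibitem[H\"o67]{Ho67} L.~H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967).
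\bibitem[H\"o85]{Ho85} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem[Iw86]{Iw86} A.~Iwatsuka, Magnetic Schr\"odinger operators with compact resolvent, \emph{J. Math. Kyoto Univ.} 26 (1986).
\bibitem[Li12]{Li12} W.-X.~Li, Global hypoellipticity and compactness of resolvent for Fokker--Planck operator, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 11 (2012).
\bibitem[Na86]{Na86} R.~Nagel (ed.), \emph{One-parameter Semigroups of Positive Operators}, Lecture Notes in Math. 1184, Springer, 1986.
\bibitem[OPP]{OPP} M.~Ottobre, G.~A.~Pavliotis and K.~Pravda-Starov, Some remarks on degenerate hypoelliptic Ornstein--Uhlenbeck operators, arXiv:1411.6223.
\bibitem[RT02]{RT02} L.~Rey-Bellet and L.~E.~Thomas, Exponential convergence to non-equilibrium stationary states in classical statistical mechanics, \emph{Comm. Math. Phys.} 225 (2002).
\bibitem[RS76]{RS76} L.~P.~Rothschild and E.~M.~Stein, Hypoelliptic differential operators and nilpotent groups, \emph{Acta Math.} 137 (1976).
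\bibitem[TW03]{TW03} T.~Tao and J.~Wright, $L^p$ improving bounds for averages along curves, \emph{J. Amer. Math. Soc.} 16 (2003).
\bibitem[Wa26]{Wa26} X.~P.~Wang, Resonances of the Kramers--Fokker--Planck operator, arXiv:2611.12272.
\end{thebibliography}

\end{document}
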